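# Green's function for elliptic operators with $L^{n,1}$ drift: a short proof by a change of weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakellaris constructed Green's functions with scale invariant weak type and pointwise bounds for $-\operatorname{div}(A\nabla u+bu)+c\cdot\nabla u+du$ and its adjoint, in arbitrary domains, when $d\ge\operatorname{div}b$ and $b-c\in L^{n,1}$ is of any size. We give a short, elementary proof. A logarithmic test function produces a weight, bounded above and below, which makes the drift divergence free. The weighted form is coercive, and the classical energy arguments then apply to the operator and its adjoint together.

## 1. The theorem

Let $n\ge3$, $2^*=\frac{2n}{n-2}$ and $2_*=\frac{2n}{n+2}$. For an open set $\Omega\subseteq\mathbb R^n$, let $Y=Y(\Omega)\subset L^{2^*}$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla u\|_2$. This space is often written $Y_0^{1,2}(\Omega)$. Its elements are extended by zero to $\mathbb R^n$. Consider the real operators
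$$Lu=-\operatorname{div}(A\nabla u+bu)+c\cdot\nabla u+du,\qquad L^tu=-\operatorname{div}(A^t\nabla u+cu)+b\cdot\nabla u+du.$$
We assume that $A$ is measurable, that $A\xi\cdot\xi\ge\lambda|\xi|^2$ and $|A\xi|\le\Lambda|\xi|$ with $\lambda>0$, and that
$$b,c\in L^{n,\infty}(\Omega),\quad d\in L^{n/2,\infty}(\Omega),\quad b-c\in L^{n,1}(\Omega),\quad d\ge\operatorname{div}b\ \text{ in }\mathcal D'(\Omega).$$
The case $d\ge\operatorname{div}c$ follows by exchanging $L$ and $L^t$.

Put $\kappa=\|b-c\|_{n,1}/\lambda$. Constants $C_n$ depend only on $n$. Constants $C'$ depend only on $n,\lambda,\Lambda$ and $\|b-c\|_{n,1}$.

**Theorem 1.** *The maps $L,L^t:Y\to Y^*$ are isomorphisms. There are measurable $G,g:\Omega^2\to[0,\infty]$, with $G_y=G(\cdot,y)$ and $g_y=g(\cdot,y)$ in $W^{1,1}_{\rm loc}$ for every $y\in\Omega$, such that the following hold.*

**(a)** *For $f\in L_c^\infty(\Omega)$ and almost every $y$,*
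$$\big((L^t)^{-1}f\big)(y)=\int G_yf,\qquad (L^{-1}f)(y)=\int g_yf.$$
*This property determines $G_y,g_y\in L^1_{\rm loc}$ for almost every $y$.*

**(b)** *$G(x,y)=g(y,x)$ for almost every $(x,y)\in\Omega^2$.*

**(c)** *For every $y$,*
$$\|G_y\|_{\frac n{n-2},\infty}+\|\nabla G_y\|_{\frac n{n-1},\infty}\le C_n\lambda^{-1}e^{C_n\kappa}.$$

**(d)** *$G(x,y)\le C'|x-y|^{2-n}$ for all $x\ne y$.*

**(e)** *For every $y$ and $r>0$, $\int_{\Omega\setminus B_r(y)}|\nabla G_y|^2\le C'r^{2-n}$. Also $\psi G_y\in Y$ whenever $1-\psi\in C_c^\infty(\mathbb R^n)$ and $\psi=0$ near $y$.*

**(f)** *For almost every $y$,*
$$\int_\Omega A\nabla G_y\cdot\nabla\phi+G_y\,b\cdot\nabla\phi+\phi\,c\cdot\nabla G_y+dG_y\phi=\phi(y)\quad\text{for all }\phi\in C_c^\infty(\Omega).$$
*This holds at every $y$ near which $b,c\in L^{n,1}$ and $d\in L^{n/2,1}$.*

*Statements (c)–(f) also hold for $g$, with $(A,b,c)$ replaced by $(A^t,c,b)$.*

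This is the main theorem of Sakellaris [S1, Theorem 5.3], together with his uniqueness statements [S1, Propositions 5.4–5.6]. Two auxiliary clauses differ from the arXiv wording: the space in (e), and the hypothesis for every pole in (f). Section 6 shows that those two clauses are false as literally printed.

### Previous work

Without lower order terms, the bounds are due to Littman–Stampacchia–Weinberger [LSW] and Grüter–Widman [GW]; see Hofmann–Kim [HK] for unbounded domains. Kim and Sakellaris [KS] treated noncoercive operators in domains of finite measure, with constants that are not scale invariant. Mourgoglou [M] proved scale invariant solvability. He also proved pointwise bounds under a Dini–Kato condition that is not comparable with $L^{n,1}$.

The proof in [S1] uses Talenti's inequality, pseudo-rearrangements and Gronwall's lemma, separately for $L$ and $L^t$. It also uses a maximum principle, an induction on the size of the drift, mollification of the coefficients, and exhaustion of the domain. The sequel [S2] avoids pseudo-rearrangements in its boundedness estimates, but keeps symmetrization, Gronwall's lemma and the induction. I know of no simpler proof in the literature.

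### What is new

The contribution is the proof, which uses none of the devices just listed. Apart from the every-pole case of (f), the second Lorentz index enters only through the geometric series in Lemma 2. The proof also gives three small improvements:

- It allows $b,c\in L^{n,\infty}$, where [S1] requires $L^{n,q}$ with $q<\infty$.
- It gives the explicit constant in (c), which, as in [S1], does not depend on $\Lambda$.
- It gives (f) at almost every pole with no extra hypothesis.

Weighting an equation by an invariant density is an old idea from homogenization [BLP]. Lee [L1, L2] used it for rough coefficients in bounded domains, under subcritical conditions on the drift or its divergence. He bounds the weight by Harnack's inequality. For $L^{n,1}$ drifts, the scale invariant Harnack inequality of [S2] rests on the machinery we wish to avoid. The point here is that the weight can be bounded directly on all of $\mathbb R^n$, with no regularity theory (Proposition 3).

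The remaining ideas are classical, and we carry them out in full. They are the logarithmic test function [GT, Theorem 8.16], dyadic truncation as in [T], the passage from truncated energies to weak type bounds [B+], De Giorgi's iteration, and duality as in [HK]. For divergence-free form-bounded drifts, the setting to which we reduce, see Hara [H] and Mayboroda–Pacati [MP].

## 2. Conventions

Dividing $L$ by $\lambda$, we assume $\lambda=1$. Set $\beta=c-b$. Outside $\Omega$, put $\beta=0$ and $A=I$. Write $u\wedge t=\min(u,t)$ and
$$\|h\|_{p,1}=p\int_0^\infty|\{|h|>s\}|^{1/p}\,ds,\qquad \|h\|_{p,\infty}=\sup_{s>0}s\,|\{|h|>s\}|^{1/p}.$$

We use the theorems of Lax–Milgram, Fredholm and Rellich, and the following standard facts.

- For $1<p<\infty$, we have $L^{p,1}\subset L^p\subset L^{p,\infty}$ and $\int|fh|\le\|f\|_{p,1}\|h\|_{p',\infty}$.
- If $\Phi$ is Lipschitz and piecewise $C^1$ with $\Phi(0)=0$, then $u\in Y$ implies $\Phi(u)\in Y$, with the usual chain rule.
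- The Sobolev inequality holds in its usual and Lorentz forms (see [T]): for $u\in Y(\mathbb R^n)$,
$$\|u\|_{2^*}\le C_n\|\nabla u\|_2,\qquad \|hu\|_2\le C_n\|h\|_{n,\infty}\|\nabla u\|_2.\tag{1}$$

With $P(w)=\int_\Omega (b\cdot\nabla w+dw)$, the bilinear form of $L$ is
$$\mathcal B(u,v)=\langle Lu,v\rangle=\langle L^tv,u\rangle=\int\big(A\nabla u\cdot\nabla v+v\,\beta\cdot\nabla u\big)+P(uv).\tag{2}$$
By (1), applied to $|b|$, $|\beta|$ and $|d|^{1/2}$, each term is a bounded bilinear form on $Y$. Moreover,
$$P(uv)\ge0\quad\text{if }u,v\in Y\text{ and }uv\ge0.\tag{3}$$
Indeed, $uv=|u||v|$. Approximate $|u|$ and $|v|$ in $Y$ by nonnegative test functions, and use $d\ge\operatorname{div}b$.

## 3. The weight

**Lemma 2.** *Let $0\le w\in Y(\mathbb R^n)$ and $h\in L^{n,1}(\mathbb R^n)$. If*
$$\int_{\{w>t\}}|\nabla w|^2\le\int_{\{w>t\}}|h|^2\quad\text{for all }t\ge0,$$
*then $\|w\|_\infty\le C_n\|h\|_{n,1}$.*

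*Proof.* For $j\in\mathbb Z$, let $t_j$ be the least $t\ge0$ with $|\{w>t\}|\le2^j$. Then $t_j\downarrow0$ as $j\to\infty$, and $t_j\uparrow\|w\|_\infty$ as $j\to-\infty$. If $t_j<t<t_{j-1}$, then $|\{w>t\}|>2^{j-1}$.

Put $\nu(s)=|\{|h|>s\}|$. The inequalities of Chebyshev and Sobolev give
$$2^{(j-1)/2^*}(t_{j-1}-t_j)\le\|(w-t_j)^+\|_{2^*}\le C_n\|h\|_{L^2(\{w>t_j\})}\le C_n\int_0^\infty\big(2^j\wedge\nu(s)\big)^{1/2}ds.$$
The last step is Minkowski's inequality for $|h|=\int_0^\infty\mathbf 1_{\{|h|>s\}}ds$. Since $\frac12-\frac1{2^*}=\frac1n$, summing two geometric series gives
$$\sum_{j\in\mathbb Z}2^{-j/2^*}(2^j\wedge\nu)^{1/2}\le C_n\nu^{1/n}.$$
Hence $\|w\|_\infty=\sum_j(t_{j-1}-t_j)\le C_n\int_0^\infty\nu(s)^{1/n}ds$. ∎

Fix $K=C_n\kappa$, with the constant of Lemma 2.

**Proposition 3.** *There is $\rho\in W^{1,2}_{\rm loc}(\mathbb R^n)$ with $e^{-K}\le\rho\le e^K$ such that*
$$\operatorname{div}(A^t\nabla\rho+\rho\beta)=0\quad\text{in }\mathbb R^n,\tag{4}$$
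$$\|\phi\nabla\rho\|_2\le C'\|\nabla\phi\|_2\quad\text{for all }\phi\in Y(\mathbb R^n).\tag{5}$$

*Proof.* In Steps 1–3, assume that $\beta$ has compact support, so that $\beta\in L^2$.

*Step 1: a priori bounds.* Let $k\in\{0,1\}$, and let $\rho\in k+Y(\mathbb R^n)$ solve (4). Let $J$ be an open interval with $\inf J>0$. Test (4) with $\Phi(\rho)\in Y(\mathbb R^n)$, where $\Phi(k)=0$ and $\Phi'(s)=s^{-2}\mathbf 1_J(s)$. This gives
$$\int_{\{\rho\in J\}}\frac{A^t\nabla\rho\cdot\nabla\rho}{\rho^2}=-\int_{\{\rho\in J\}}\beta\cdot\frac{\nabla\rho}{\rho}.$$
By ellipticity and Cauchy–Schwarz,
$$\int_{\{\rho\in J\}}\frac{|\nabla\rho|^2}{\rho^2}\le\int_{\{\rho\in J\}}|\beta|^2.\tag{6}$$

For $s>k$, the function $w=\log(\max(\rho,s)/s)$ satisfies the hypothesis of Lemma 2 with $h=\beta$: take $J=(se^t,\infty)$ in (6). Thus $\rho\le se^K$, and letting $s\downarrow k$ gives $\rho\le ke^K$. If $k=0$, the same applies to $-\rho$, so $\rho=0$.

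If $k=1$, take $0<\varepsilon<e^{-K}$ and $w=\log^+(1/\max(\rho,\varepsilon))$. If $e^{-t}\le\varepsilon$, the set $\{w>t\}$ is empty. Otherwise, (6) with $J=(\varepsilon,e^{-t})$ verifies the hypothesis of Lemma 2. Hence $\max(\rho,\varepsilon)\ge e^{-K}$, that is, $\rho\ge e^{-K}$.

*Step 2: existence.* The map $u\mapsto u\beta$ is compact from $Y(\mathbb R^n)$ to $L^2$. For bounded $\beta$ this is Rellich's theorem. In general it follows by approximating $\beta$ in $L^n$ and using (1).

So $u\mapsto-\operatorname{div}(A^t\nabla u+u\beta)$ is a compact perturbation of an isomorphism from $Y(\mathbb R^n)$ to its dual. It is injective by Step 1 with $k=0$, and therefore surjective. Let $u$ be the preimage of $\operatorname{div}\beta$. Then $\rho=1+u$ solves (4), and $e^{-K}\le\rho\le e^K$ by Step 1.

*Step 3: proof of (5).* For $\phi\in C_c^\infty(\mathbb R^n)$, test (4) with $\rho\phi^2$:
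$$\|\phi\nabla\rho\|_2^2\le e^K\big(2\Lambda\|\nabla\phi\|_2+\|\phi\beta\|_2\big)\|\phi\nabla\rho\|_2+2e^{2K}\|\phi\beta\|_2\|\nabla\phi\|_2.$$
By (1), $\|\phi\beta\|_2\le C_n\kappa\|\nabla\phi\|_2$. This gives (5) for test functions, and Fatou's lemma extends it to $Y(\mathbb R^n)$.

*Step 4: general $\beta$.* Let $\rho_j$ be the weight for $\beta\mathbf 1_{B_j(0)}$. These weights lie between $e^{-K}$ and $e^K$ and satisfy (5) uniformly. Thus a subsequence converges weakly in $W^{1,2}_{\rm loc}$ and almost everywhere. The two-sided bound, (4) and (5) pass to the limit. ∎

## 4. Estimates for $L$ and $L^t$

By (5), the product rule and density, multiplication by $\rho$ and by $1/\rho$ is bounded on $Y$, with norm at most $C'$. Put $V=A^t\nabla\rho+\rho\beta$. For $u,v\in Y$,
$$\|uV\|_2\le C'\|\nabla u\|_2,\qquad\int V\cdot\nabla(uv)=0.\tag{7}$$
The inequality follows from (1) and (5). The identity holds for test functions by (4), and extends by the inequality.

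Define $\mathcal E_1(u,v)=\mathcal B(u,\rho v)$ and $\mathcal E_2(u,v)=\mathcal E_1(v,u)$. For $\ell\in Y^*$,
$$\begin{aligned}Lu=\ell&\iff\mathcal E_1(u,v)=\ell(\rho v)\ \text{ for all }v\in Y,\\ L^t(\rho u)=\ell&\iff\mathcal E_2(u,v)=\ell(v)\ \text{ for all }v\in Y.\end{aligned}\tag{8}$$
Expanding $\nabla(\rho v)$ in (2) and using (7), we find that both forms have the shape
$$\mathcal E(u,v)=\int\big(a\nabla u\cdot\nabla v+v\,W\cdot\nabla u\big)+P(\rho uv).\tag{9}$$
Here $(a,W)=(\rho A,V)$ for $\mathcal E_1$, and $(a,W)=(\rho A^t,-V)$ for $\mathcal E_2$. In both cases $a$ has ellipticity constant $e^{-K}$, and $W$ satisfies (7). By (3), the last term is nonnegative when $uv\ge0$.

**Proposition 4.** *Let $T$ be $L$ or $L^t$, and let $w\in Y$.*

1. *$T:Y\to Y^*$ is an isomorphism, and $\|T^{-1}\|\le C'$.*
2. *If $Tw=f$, where $0\le f\in L^{2_*}$ and $\int f\le1$, then $w\ge0$ and*
$$\|w\|_{\frac n{n-2},\infty}+\|\nabla w\|_{\frac n{n-1},\infty}\le C_ne^{C_n\kappa}.\tag{10}$$
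3. *If $B_r\subset B_{2r}$ are any concentric balls in $\mathbb R^n$ and $Tw=0$ in $\Omega\cap B_{2r}$, then*
$$\|w\|_{L^\infty(B_r)}\le C'r^{1-n/2}\|w\|_{L^{2^*}(B_{2r})}.\tag{11}$$

*Proof of 1.* Let $u\in Y$, $0\le t\le\infty$ and $v=u\wedge t$. Then $uv\ge0$ and $u\nabla v=v\nabla v$, so $v\nabla u=\nabla(uv)-\frac12\nabla(v^2)$. By (7), the drift term in (9) vanishes. Therefore
$$\mathcal E(u,u\wedge t)\ge e^{-K}\|\nabla(u\wedge t)\|_2^2.\tag{12}$$
For $t=\infty$ this is coercivity. The claim follows from Lax–Milgram and (8).

In the rest of the proof, put $(u,\mathcal E)=(w,\mathcal E_1)$ if $T=L$, and $(u,\mathcal E)=(w/\rho,\mathcal E_2)$ if $T=L^t$.

*Proof of 2.* By (8) and (12),
$$\|\nabla(u\wedge t)\|_2^2\le e^{2K}t\qquad(0\le t<\infty).$$
The case $t=0$ gives $u\ge0$, hence $w\ge0$. We claim that
$$\|\nabla(w\wedge t)\|_2^2\le Nt,\qquad N=C_ne^{C_n\kappa}.\tag{13}$$
For $T=L$ this has just been proved. For $T=L^t$, let $v=w\wedge t$. Then $0\le v\le e^K(u\wedge t)$, so (1) gives $\|v\beta\|_2\le C_n\kappa e^{2K}\sqrt t$. By (2) and (3),
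$$t\ge\int fv=\mathcal B(v,w)\ge\|\nabla v\|_2^2-\|v\beta\|_2\|\nabla v\|_2.$$
Thus $\|\nabla v\|_2^2\le2t+\|v\beta\|_2^2$, which proves (13). Note that $\Lambda$ has not entered.

By (13) and Sobolev's inequality, $|\{w>t\}|\le C_n(N/t)^{n/(n-2)}$. Hence, for $s,t>0$,
$$|\{|\nabla w|>s\}|\le|\{w>t\}|+s^{-2}\|\nabla(w\wedge t)\|_2^2\le C_n(N/t)^{\frac n{n-2}}+Nt/s^2.$$
The choice $t=N(s/N)^{(n-2)/(n-1)}$ bounds this by $C_n(N/s)^{n/(n-1)}$. This proves (10).

*Proof of 3.* Let $t\ge0$, $z=(u-t)^+$ and $\eta\in C_c^\infty(B_{2r})$. Both $\eta^2z$ and $\eta^2\rho z$ lie in $Y(\Omega\cap B_{2r})$, so $\mathcal E(u,\eta^2z)=0$. Put $X=\nabla(\eta z)$ and $Z=z\nabla\eta$. Then $\eta\nabla z=X-Z$ and $\nabla(\eta^2z)=\eta(X+Z)$. Since $u\eta^2z\ge0$, (9) gives
$$0\ge\int a(X-Z)\cdot(X+Z)+\int\eta z\,W\cdot(X-Z).$$
By (7), $\int\eta z\,W\cdot X=0$ and $\|\eta zW\|_2\le C'\|X\|_2$. Hence $\|X\|_2^2\le C'(\|X\|_2\|Z\|_2+\|Z\|_2^2)$, and so
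$$\|\eta z\|_{2^*}\le C_n\|X\|_2\le C'\|z\nabla\eta\|_2.\tag{14}$$

We now run De Giorgi's iteration. Let $\alpha=\frac2{n-2}$, so that $1+\alpha=2^*/2=n\alpha/2$. For $\tau>0$ and $j\ge0$, set
$$r_j=(1+2^{-j})r,\qquad z_j=\big(u-(1-2^{-j})\tau\big)^+,\qquad U_j=\|z_j\|_{L^{2^*}(B_{r_j})}.$$
Where $z_{j+1}>0$ we have $z_j>2^{-j-1}\tau$. Thus $z_{j+1}\le(2^{j+1}/\tau)^\alpha z_j^{1+\alpha}$. Apply (14) to $z_{j+1}$, with $\eta\in C_c^\infty(B_{r_j})$ equal to $1$ on $B_{r_{j+1}}$ and $|\nabla\eta|\le2^{j+2}/r$. We get
$$U_{j+1}\le C_0\,r^{-1}\tau^{-\alpha}\big(2^{nj/2}U_j\big)^\alpha\,U_j,$$
where $C_0$ is a constant of type $C'$.

If $U_0=0$, then $u\le0$ in $B_r$. Otherwise, choose $\tau$ so that $C_0r^{-1}\tau^{-\alpha}U_0^\alpha=2^{-n/2}$. By induction, $U_j\le2^{-nj/2}U_0\to0$. Therefore $u\le\tau=C'r^{1-n/2}U_0$ almost everywhere in $B_r$. The same argument applies to $-u$. Since $e^{-K}\le\rho\le e^K$, (11) follows. ∎

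## 5. Proof of Theorem 1

Proposition 4 gives invertibility. It is symmetric in $L$ and $L^t$, so we construct $G$; the construction of $g$ is identical.

Fix $y\in\Omega$. For $m\ge1$, let
$$\delta_m=|B_{1/m}|^{-1}\mathbf 1_{B_{1/m}(y)},\qquad w_m=L^{-1}\delta_m.$$
Then $w_m\ge0$, and $w_m$ satisfies (10). For $\ell\in Y^*$ and $v=(L^t)^{-1}\ell$,
$$\ell(w_m)=\mathcal B(w_m,v)=\int\delta_mv.\tag{15}$$

**Step 1: bounds away from the pole.** We claim that, for all $m$ and all $r>0$,
$$\|\nabla w_m\|_{L^2(\Omega\setminus B_r(y))}+\|w_m\|_{L^{2^*}(\Omega\setminus B_r(y))}\le C'r^{1-n/2}.\tag{16}$$
In (15), take $\ell(\phi)=\int(F\cdot\nabla\phi+f\phi)$, where $F$ and $f$ vanish on $B_r(y)$ and $\|F\|_2,\|f\|_{2_*}\le1$. Then $\|v\|_{2^*}\le C'$ by Proposition 4(1).

- If $1/m\le r/2$, then (11) gives $|\int\delta_mv|\le\|v\|_{L^\infty(B_{r/2}(y))}\le C'r^{1-n/2}$.
- If $1/m>r/2$, then $|\int\delta_mv|\le\|\delta_m\|_{2_*}\|v\|_{2^*}\le C'm^{n/2-1}\le C'r^{1-n/2}$.

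Taking the supremum over $F$ and $f$ proves (16).

Now let $x\ne y$, $r=|x-y|/4$ and $1/m<2r$. The balls $B_{2r}(x)$ and $B_{2r}(y)$ are disjoint, so (11) and (16) give
$$\|w_m\|_{L^\infty(B_r(x))}\le C'|x-y|^{2-n}.\tag{17}$$

**Step 2: the limit.** Fix $1<p<\frac n{n-1}$. By (10), the sequence $(w_m)$ is bounded in $W^{1,p}_{\rm loc}(\mathbb R^n)$. Choose a subsequence, which may depend on $y$, converging weakly there and almost everywhere to some $\Gamma_y\ge0$.

The bounds (10), (16) and (17) pass to $\Gamma_y$ by lower semicontinuity. For (10), recall that when $q>1$, the quantity $\|h\|_{q,\infty}$ is comparable to the supremum of $|E|^{1/q-1}\int_E|h|$ over bounded sets $E$ of positive measure. For $\psi$ as in (e), the sequence $(\psi w_m)$ is bounded in $Y$ by (16). Hence $\psi\Gamma_y\in Y$.

Let $f$ be bounded with bounded support, and let $v=(L^t)^{-1}f$. Passing to the limit in (15) gives
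$$\int\Gamma_yf=v(y)\quad\text{at every Lebesgue point }y\in\Omega\text{ of }v,\tag{18}$$
whichever subsequence was chosen.

**Step 3: measurability, symmetry and uniqueness.** Define
$$G(x,y)=\limsup_{k\to\infty}\frac1{|B_{1/k}|}\int_{B_{1/k}(x)}\Gamma_y.$$
Each average is continuous in $x$ and, by (18), Lebesgue measurable in $y$. So each average is jointly measurable, and so is $G$. For every $y$, Lebesgue's differentiation theorem gives $G_y=\Gamma_y$ almost everywhere. Step 2 now yields (c), (d), (e) and the formula in (a).

The uniqueness in (a) follows by taking for $f$ the indicators of the countably many rational balls compactly contained in $\Omega$, and differentiating.

By (d), $G$ and $g$ are locally integrable on $\Omega^2$. For $f,h\in L_c^\infty(\Omega)$,
$$\iint G(x,y)f(x)h(y)\,dx\,dy=\int h\,(L^t)^{-1}f=\int f\,L^{-1}h=\iint g(y,x)f(x)h(y)\,dx\,dy.$$
This proves (b).

**Step 4: the identity (f).** Given $\phi\in C_c^\infty(\Omega)$, put
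$$F=A^t\nabla\phi+\phi c,\qquad f=b\cdot\nabla\phi+d\phi.$$
Since $2<n$ and $2_*<n/2$, we have $F\in L^2$ and $f\in L^{2_*}$. The equation for $w_m$ gives
$$\int(F\cdot\nabla w_m+fw_m)=\int\delta_m\phi\longrightarrow\phi(y).$$
By (16), along the chosen subsequence, $(\nabla w_m,w_m)$ converges weakly to $(\nabla G_y,G_y)$ in $L^2\times L^{2^*}$ outside each ball $B_r(y)$. It therefore suffices to show that
$$I(r)=\sup_{w\in\{G_y,w_1,w_2,\dots\}}\int_{B_r(y)}\big(|F||\nabla w|+|f|w\big)\longrightarrow0\quad\text{as }r\to0.$$

Suppose first that $b,c\in L^{n,1}$ and $d\in L^{n/2,1}$ near $y$. Then (10) and Hölder's inequality give
$$I(r)\le C'\big(\|F\mathbf 1_{B_r(y)}\|_{n,1}+\|f\mathbf 1_{B_r(y)}\|_{n/2,1}\big).$$
This tends to $0$ by dominated convergence in the definition of the norms.

Suppose instead that $y$ is a Lebesgue point of the locally integrable function $|b|^2+|c|^2+|d|^{2_*}$, as almost every $y$ is. Then
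$$\|F\|_{L^2(B_s(y))}+\|f\|_{L^{2_*}(B_s(y))}=O(s^{n/2})\quad\text{as }s\to0.$$
By (16), the annulus $B_s(y)\setminus B_{s/2}(y)$ contributes $O(s)$ to the integral, uniformly in $w$. Summing over $s=2^{-j}r$, $j\ge0$, gives $I(r)=O(r)$. This proves (f) and completes the proof of Theorem 1. ∎

## 6. Two clauses of the original statement

This section is not needed for the proof. It explains the wording of (e) and (f).

**The space in (e).** Theorem 5.3 of [S1] states that $\psi G_y\in W_0^{1,2}(\Omega)$. This fails for the Laplacian on $\mathbb R^3$ or $\mathbb R^4$, where $|x|^{2-n}$ is not square integrable at infinity. Cutting off at infinity shows that $W_0^{1,2}(\Omega)=Y\cap L^2$. So (e) gives the printed assertion whenever $\psi G_y\in L^2$, that is, whenever it can hold. By (d), this includes the cases $|\Omega|<\infty$ and $n\ge5$.

**The hypothesis in (f).** Theorem 5.3 of [S1] asserts the identity at every pole when $d\in L^{n/2,1}$. Its proof also uses $b,c\in L^{n,1}$, through convergence of their mollifications in that space. The assumption $b,c\in L^{n,q}$ with $q>1$ is not enough.

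To see this, take $\Omega=B_{1/e}(0)$, $A=I$, $d=0$, and
$$b=c=-\frac{x}{r^2\log(1/r)},\qquad r=|x|.$$
Up to sign, this is the field used in the counterexamples of [KS, S1]. It lies in $L^{n,q}$ for every $q>1$, and
$$\mu:=-\operatorname{div}b\ge\frac{n-2}{r^2\log(1/r)}>0.$$

Suppose that $G_0\ge0$ satisfies the bounds (c)–(e) and the identity in (f) at $y=0$, even as a principal value. By (d), integration by parts gives
$$\int_{r>\varepsilon}b\cdot\nabla(G_0\phi)=\int_{r>\varepsilon}\mu G_0\phi+O\big(1/\log(1/\varepsilon)\big).$$
Taking $\phi\ge0$ with $\phi=1$ near $0$ shows that $\mu G_0$ is integrable near $0$. Hence $-\Delta G_0+\mu G_0$ is the Dirac mass at $0$. The spherical mean $\overline G$ of $G_0$ then satisfies
$$-|S^{n-1}|\,r^{n-1}\,\overline G{}'(r)=1-\int_{B_r}\mu G_0\longrightarrow1\quad\text{as }r\to0.$$
So $\overline G(r)$ is at least a positive multiple of $r^{2-n}$ for small $r$. Since $\int_0\frac{dr}{r\log(1/r)}=\infty$, this contradicts the integrability of $\mu G_0$.
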